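\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[An invariant potential near periodic orbits]{An Invariant Potential for $J$--holomorphic Curves near Periodic Orbits of a Contact Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $\cP$ be a periodic Reeb orbit of a contact three--manifold, near which the flow preserves the complex structure of the contact planes. Harris and Wysocki described any pseudoholomorphic punctured disc asymptotic to $\cP$ by holomorphic functions on a system of sectors, together with a remainder term. We give a short proof of their theorem, without its recurrence and Morse--Bott hypotheses. One Poisson equation on a disc transverse to $\cP$ yields coordinates in which all such curves are holomorphic, and Riemann's removable singularity theorem does the rest. The remainder is explicit, and a shear of the $\R$--coordinate removes it. Without the shear, the $C^2$ regularity originally claimed for the remainder can fail, and we determine exactly when it holds.

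\medskip

\noindent{\bf math reviews subject classification:} 32Q65, 53D10

\section{Introduction}

Near a singular point, a $J$--holomorphic curve in an almost complex four--manifold is equivalent to a plane algebroid curve, whose branches have parametrizations $z\mapsto(z^n,\Psi(z))$ (cf.\ Micallef and White [10], Sikorav [12]). Harris and Wysocki [8] found a counterpart of this description at a puncture, where a curve in a symplectisation winds onto a periodic orbit. Coordinates must then be chosen along the whole orbit, and the return map of the flow enters the answer. The purpose of this article is to give a simpler proof of their main result, [8, Theorem 1].

Let $\lambda$ be a contact form on a three--manifold $M$, with Reeb vector field $X$ and flow $\phi_s$. Let $\pi$ be the projection along $X$ onto $\xi=\ker\lambda$, and let $j$ be a complex structure on $\xi$ with $d\lambda(v,jv)>0$ for $v\ne0$. With the sign conventions of [8], a map $(\psi,a)$ into $M\times\R$, of a variable $z=x+iy$, is $J$--holomorphic when
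\begin{equation}\label{CR}
\pi\psi_y=j\pi\psi_x,\qquad \lambda(\psi_x)=a_y,\qquad \lambda(\psi_y)=-a_x .
\end{equation}
Fix a periodic orbit $\cP$, and rescale $\lambda$ and $a$ so that its minimal period is $1$. Write $\gamma:\R/\Z\to\cP$ for a parametrization by the flow, and $D\subset\C$ for a disc about the origin. A finite--energy curve defined on $D\setminus\{0\}$, asymptotic to $\cP$ with \emph{charge} $n\ne0$ in the sense of [8], [9], satisfies
\begin{equation}\label{asy}
\psi(re^{2\pi is})\to\gamma(ns+s_0)\ \text{ in }C^1(\R/\Z)\text{ as }r\to0,
\qquad \lim_{z\to0}|a(z)|=\infty .
\end{equation}
Nothing else about its energy or its asymptotics will be used.

Consider any tubular neighbourhood $\Delta_0\times\mathbb S^1$ with axis $\cP$, and a slice $S=\Delta_0\times\{\vartheta_0\}$ with return map $\alpha$. By \eqref{asy}, the image of each small circle $|z|=r$ crosses $S$ exactly $|n|$ times, transversally and always in the same direction. Hence, for $D$ small, $\psi^{-1}(S)$ consists of $|n|$ smooth arcs running into the origin. These are the \emph{edges} of the \emph{quasi--sectors} $Q_k$, $k\in\Z/n\Z$, which we number against the direction of the flow. (If $|n|=1$, the two sides of the edge are kept distinct.) As in [8], both $D$ and the tube may be shrunk.

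\medskip

\noindent{\bf Theorem 1} (cf.\ section 3). {\em Suppose that $\mathcal L_Xj=0$ near $\cP$. Then the tube, cut open along $S$, has smooth coordinates $(w,t)\in\C\times\R$ in which $\alpha$ is a rotation, and there is a smooth real $\alpha$--invariant function $f(w)$, such that the following hold for every finite--energy $J$--holomorphic curve $(\psi,a)$ asymptotic to $\cP$ with charge $n$.

\smallskip

{\rm(a)} On $Q_k$ the curve is given by
\[
(w,\,t+ia)=\Bigl(F_k,\ H_k-\frac1{2\pi i}\hat G\Bigr),\qquad \hat G=-2\pi f\circ F_k ,
\]
where $F_k$ and $H_k$ are holomorphic on $Q_k$ and continuous up to its edges. On the common edge of $Q_k$ and $Q_{k+1}$ one has $F_k=\alpha\circ F_{k+1}$. Each $H_k$ is a branch of $\frac1{2\pi i}\log\rho$, for one holomorphic function $\rho$ with $\operatorname{ord}_0\rho=n$ (a pole if $n<0$).

\smallskip

{\rm(b)} Either all $F_k$ vanish, and we put $\mu=\infty$, or $F_k$ is a branch of $\alpha^{-k}z^\mu E(z)$, where $\mu>0$, $e^{2\pi i\mu}=\alpha^{-n}$, and $E$ is holomorphic on $D$ with $E(0)\neq0$. If $\alpha=1$, the $F_k$ are restrictions of one holomorphic function $F$ on $D$, with $F(0)=0$.

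\smallskip

{\rm(c)} The function $\hat G$ is smooth on $D\setminus\{0\}$ and is $O(|z|^{2\mu})$. If $\mu\ge1$, as is always the case when $\alpha^n=1$, then $\hat G\in C^2(D)$ and $|\hat G|\le K|z|$.

\smallskip

{\rm(d)} For every $\mu$, replacing the coordinate $a$ by $a+f(w)$ gives the representation in {\rm(a)} with $\hat G\equiv0$.}

\medskip

The theorem of [8] assumes in addition that $\lambda$ is of Morse--Bott type and that $\cP$ is ``locally recurrent''. Its conclusions are the representation in (a), the last sentence of (b), and the claim that $\hat G$ lies in $C^2(D)$ and is bounded by $K|z|$. This last claim needs care. Suppose that the $\R$--coordinate may be shifted by a function of $w$, as is done in [8] both in the local model and in the discussion after the theorem. Then (d) proves the claim for every curve. Suppose instead that only the coordinates on $M$ may be changed, which is the literal wording. Then (c) proves the claim when $\mu\geq1$, and \emph{it is false when $\mu<1$}, whatever coordinates are chosen. We show this in section 4, with an example satisfying all the hypotheses of [8]. Thus on either reading the original statement is obtained in every case in which it is true.

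The proof in [8], which is outlined again in [7], is the only one we know. It first extracts an invariant disc from the recurrence hypothesis. It then derives an inhomogeneous Cauchy--Riemann equation on each sector, matches the right--hand sides and their derivatives across the edges, and solves by a Cauchy integral over $D$. Finally it reassembles the holomorphic parts, using harmonic conjugates, Morera's theorem, a constancy argument for the return time and the asymptotic formulae of [9]. We instead solve one equation on the slice, before any curve is chosen. The logarithmic potential of $d\lambda$ is automatically invariant under the return map, and this invariance makes all the matching unnecessary. The sectors appear only at the end, as a way of naming branches.

Several ingredients have earlier sources. Flow--box coordinates and the reduction of $\alpha$ to a rotation by the Riemann mapping theorem come from [8], where a $\bar\partial$--equation is also solved on the slice in the local model and when $\alpha=1$. Near a point, the potential $f$ is the rigid defining function of Baouendi, Rothschild and Treves [1], or the Sasakian potential of Godli\'nski, Kopczy\'nski and Nurowski [6]. Harris and Paternain [7] use a radial potential to construct curves when $\alpha$ is an irrational rotation. It is standard that a Reeb flow preserving $j$ is isometric; cf.\ [2] for the resulting tubes about closed orbits. When the flow is a free circle action, it is well known that punctured curves can be treated as meromorphic sections of a line bundle, or by untwisting and removal of singularities (cf.\ [4], [5], [11]). Our contribution is to use a potential invariant under an arbitrary return rotation, which reduces the whole theorem to a removable singularity argument.

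Apart from elementary function theory and the Riemann mapping theorem, we quote only the classical existence of isothermal coordinates (cf.\ [3]): \emph{near each point of a surface with a smooth almost complex structure $j$ there is a smooth complex coordinate $w$ with $dw\circ j=i\,dw$}. The argument of [8] needs this fact as well, since the ordinary differential equation used there normalises $j$ in general only along one line.

Section 2 contains two local computations, section 3 the proof of Theorem 1, and section 4 the examples.

\section{Local model of the Cauchy--Riemann system}

For a real function $f$ of $x+iy$, put $d^cf=f_x\,dy-f_y\,dx$. Then $dd^cf=\nabla^2f\,dx\wedge dy$, and $d^c$ commutes with pull--back by holomorphic maps. For real functions $T$ and $b$, the function $T+ib$ is holomorphic exactly when $dT=-d^cb$. From now on $\Delta$ is the open unit disc.

\begin{lemma}\label{holo}
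Suppose that in coordinates $(w,t)\in\Delta\times\R$ we have
\begin{equation}\label{model}
\lambda=dt+d^cf,\quad f=f(w),\qquad dw\circ j=i\,dw\ \text{ on }\xi .
\end{equation}
Write $\psi=(F,T)$. Then $(\psi,a)$ is $J$--holomorphic if and only if $F$ and
\[
H=T+i(a+f\circ F)
\]
are holomorphic.
\end{lemma}

\begin{proof}
Here $X=\partial_t$, so $dw\circ\pi=dw$, and $dw:\xi\to\C$ is a complex linear isomorphism. The first equation of \eqref{CR} is therefore $F_y=iF_x$. When it holds, $\psi^*\lambda=dT+d^c(f\circ F)$. The other two equations say that $\psi^*\lambda=-d^ca$, that is, $dT=-d^c(a+f\circ F)$.
\end{proof}

\begin{lemma}\label{pot}
Let $\beta$ be a smooth real $1$--form on $\overline\Delta$, such that $d\beta$ is invariant under a rotation $\alpha$. Then $\beta=dh+d^cf$ on $\Delta$, for smooth real functions $h$ and $f$ with $f\circ\alpha=f$ and $f=O(|w|^2)$.
\end{lemma}

\begin{proof}
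The logarithmic potential
\[
f(w)=\frac1{2\pi}\int_{v\in\Delta}\log|w-v|\;d\beta(v)
\]
is smooth on $\Delta$ and satisfies $dd^cf=d\beta$. The substitution $v\mapsto\alpha v$ shows that it is $\alpha$--invariant. Subtract from it its Taylor polynomial of degree one at $0$, which is harmonic and $\alpha$--invariant. The form $\beta-d^cf$ is closed on $\Delta$, hence exact.
\end{proof}

\section{Holomorphic coordinates near a periodic orbit}

We first show that the local model holds along the whole of $\cP$. Let $p_0$ be the point of $S\cap\cP$. For $p\in S$ near $p_0$, the first return time $\tau(p)$ and the return map $\alpha(p)=\phi_{\tau(p)}(p)$ are smooth, and $\tau(p_0)=1$. We do not need $\tau$ to be constant.

\begin{proposition}\label{tube}
Suppose that $\mathcal L_Xj=0$ near $\cP$. Then $\cP$ has arbitrarily thin flow--invariant tubular neighbourhoods $N$ with the following properties. The universal cover of $N$ has coordinates $(w,t)\in\Delta\times\R$ satisfying \eqref{model}, in which $\cP$ is $\{w=0\}$. The return map of $S\cap N$ is a rotation $w\mapsto\alpha w$, and the deck group is generated by
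\[
\sigma(w,t)=(\alpha w,\,t-1).
\]
Moreover $f\circ\alpha=f$ and $f=O(|w|^2)$.
\end{proposition}

\begin{proof}
Near $p_0$ the isomorphism $\pi:TS\to\xi$ gives $S$ a complex structure, the area form $d\lambda|_S$, and hence a metric. The flow preserves $\lambda$ and $j$, and $d\alpha(v)=d\phi_\tau(v)+d\tau(v)X$. Therefore $\pi\circ d\alpha=d\phi_\tau\circ\pi$, and $\alpha$ is a holomorphic isometry fixing $p_0$. It follows that $\alpha$ maps each small geodesic disc about $p_0$ onto itself. Isothermal coordinates and the Riemann mapping theorem identify such a disc with $\Delta$, by a holomorphic coordinate $w$ vanishing at $p_0$. By the Schwarz lemma, $\alpha$ is a rotation. After passing to a smaller round disc and rescaling $w$, we may assume that all data are smooth on $\overline\Delta$.

The map $\Phi(w,s)=\phi_s(w)$ is a local diffeomorphism from $\Delta\times\R$ onto an invariant neighbourhood $N$ of $\cP$. The orbit of $w\in\Delta$ meets $S$ successively in the points $\alpha^kw$, $k\in\Z$. So $N\cap S=\Delta$, and the fibres of $\Phi$ are the orbits of
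\[
\sigma(w,s)=(\alpha w,\,s-\tau(w)).
\]
Thus $\Phi$ is a covering with deck group generated by $\sigma$.

On the cover $X=\partial_s$, and $\lambda$, $j$ and $w$ are invariant under translation in $s$. Hence $\lambda=ds+\beta$, where $\beta=\lambda|_\Delta$. Likewise the identity $dw\circ j=i\,dw$ on $\xi$, true at $s=0$ by the choice of $w$, is true everywhere. The area form $d\beta$ is $\alpha$--invariant, so Lemma \ref{pot} gives $\beta=dh+d^cf$. With $t=s+h(w)$ we obtain \eqref{model}.

Finally, $\sigma$ preserves both $\lambda$ and $d^cf$, so it preserves $dt$. Thus $t\circ\sigma-t$ is constant, and its value on the axis is $-\tau(p_0)=-1$.
\end{proof}

Now let $(\psi,a)$ be a curve as in Theorem 1, and shrink $D$ so that $\psi$ takes its values in $N$. Put $z=e^{2\pi i\zeta}$, with $\zeta$ in an upper half--plane, and lift $\psi$ to a map $(F,T)$ from this half--plane to $\Delta\times\R$. By Lemma \ref{holo}, $F$ and $H=T+i(a+f\circ F)$ are holomorphic. By \eqref{asy}, $F\to0$ as $z\to0$, and the image of a small circle is homotopic in $N$ to $\cP$ traversed $n$ times. Hence the translation $\zeta\mapsto\zeta+1$ acts on $(F,T)$ as $\sigma^{-n}$. Since $f$ is $\alpha$--invariant, this gives
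\begin{equation}\label{mono}
F(\zeta+1)=\alpha^{-n}F(\zeta),\qquad H(\zeta+1)=H(\zeta)+n .
\end{equation}

\medskip

\noindent\emph{Removing the singularities.} By \eqref{mono}, $\rho=e^{2\pi iH}$ is a single--valued holomorphic function on $D\setminus\{0\}$, without zeros. Its modulus $e^{-2\pi(a+f\circ F)}$ tends to $0$ or to $\infty$ at the origin. By Riemann's theorem $\rho$ is meromorphic there, and
\[
\operatorname{ord}_0\rho=\frac1{2\pi i}\oint\frac{d\rho}{\rho}=H(\zeta+1)-H(\zeta)=n .
\]
Next choose $\kappa\ge0$ with $e^{2\pi i\kappa}=\alpha^n$, and write $z^\kappa=e^{2\pi i\kappa\zeta}$. The function $z^\kappa F$ is single--valued and tends to $0$, so it is holomorphic on $D$. Hence either $F\equiv0$, or
\begin{equation}\label{puis}
F=z^\mu E(z),\qquad \mu+\kappa\in\Z,\qquad E\text{ holomorphic on }D,\quad E(0)\ne0 .
\end{equation}
Here $\mu>0$ because $F\to0$. If $\alpha^n=1$, then $\mu$ is a positive integer, and $F$ itself is holomorphic on $D$ with $F(0)=0$.

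\medskip

\noindent\emph{The branches.} The cell $C=\{0\le s<\tau(w)\}\cong\Delta\times[0,2\pi)$ is a fundamental domain for $\sigma$. The map $\Phi$ identifies it with the tube cut open along $S$, and $(w,t)|_C$ are the coordinates of the theorem. The walls between the cells $\sigma^kC$ are the lifts of $S\cap N$, and each horizontal line of the half--plane crosses each wall once under $(F,T)$. So the points sent into the interior of $\sigma^kC$ form a strip, which projects bijectively onto a quasi--sector $Q_k$. On $Q_k$ the coordinates of $\psi$ are $\sigma^{-k}(F,T)=(\alpha^{-k}F,\,T+k)$. Put
\[
F_k=\alpha^{-k}F,\qquad H_k=H+k,\qquad \hat G=-2\pi f\circ F=-2\pi f\circ F_k .
\]
Then on $Q_k$
\[
w=F_k,\qquad t+ia=H_k-i\,f\circ F_k=H_k-\frac1{2\pi i}\hat G .
\]
The functions $F_k$ and $H_k$ are holomorphic on the whole half--plane, where $F_k=\alpha F_{k+1}$ and $e^{2\pi iH_k}=\rho$. This proves (a) and (d), and \eqref{puis} gives (b).

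\medskip

\noindent\emph{The remainder.} By \eqref{mono} and the invariance of $f$, the function $\hat G$ is single--valued and smooth on $D\setminus\{0\}$. It vanishes if $F\equiv0$. Otherwise the $m$--th $z$--derivative of $F$ is $O(|z|^{\mu-m})$, while $f=O(|w|^2)$ and $df=O(|w|)$. By the chain rule, the derivatives of $\hat G$ of order $m\le2$ are $O(|z|^{2\mu-m})$. If $\mu>1$ they all tend to $0$, so $\hat G\in C^2(D)$. If $\mu=1$, then $F$ is holomorphic on $D$ and $\hat G$ is smooth. In both cases $|\hat G|\le K|z|$ on a smaller disc. This proves (c), and completes the proof of the result announced in section 1.

\begin{theorem}
If $\mathcal L_Xj=0$ near $\cP$, then assertions {\rm(a)--(d)} hold, in the coordinates of Proposition \ref{tube}, for every finite--energy $J$--holomorphic curve asymptotic to $\cP$ with charge $n$.\qed
\end{theorem}

The algebroid parametrization, derived in [8] for $\alpha=1$, now follows for every $\alpha$. Write $\alpha=e^{2\pi i\theta}$ with $0\le\theta<1$, and put $u=t+i(a+f(w))$. The functions
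\[
v_1=e^{2\pi iu},\qquad v_2=w\,e^{2\pi i\theta u}
\]
are $\sigma$--invariant. Since $v_1$ determines $u$ modulo $\Z$, they embed $N\times\R$ as an open subset of $\C^2$. The curve becomes $(\rho,\,Fe^{2\pi i\theta H})$. If $n>0$, both components tend to $0$ and so extend holomorphically over the origin. Taking $\rho^{1/n}$ as the new parameter $z$, we obtain the form $(z^n,\Psi(z))$.

\section{The sphere and a rational ellipsoid}

Let $\lambda_0=\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)$ on $\C^2$. On the unit sphere take $\lambda=\lambda_0/2\pi$, $j=i$ and $\cP=\{z_2=0\}$. Then $\alpha=1$, and \eqref{model} holds with
\[
w=\frac{z_2}{z_1},\qquad t=\frac{\arg z_1}{2\pi},\qquad f=\frac1{4\pi}\log(1+|w|^2).
\]
Thus $\hat G=-\frac12\log(1+|F|^2)$, in agreement with [8, section 5]. An ellipsoid, on the other hand, shows that the condition $\mu\ge1$ in (c) cannot be dropped.

\begin{proposition}
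If $\mu<1$, no choice of coordinates $(w',t')$ on the cut tube gives a representation $t'+ia=H'_k-\frac1{2\pi i}\hat G'$ with $H'_k$ holomorphic and $\hat G'\in C^2(D)$. There is a curve satisfying all the hypotheses of {\rm[8]} with $n=1$ and $\mu=\frac13$. For this curve the bound $|\hat G'|\le K|z|$ also fails, whenever $H'_k$ is a branch of $\frac1{2\pi i}\log\rho'$ with $\operatorname{ord}_0\rho'=1$.
\end{proposition}

\begin{proof}
The imaginary part of such a representation reads
\begin{equation}\label{im}
a=\operatorname{Im}H'_k+\frac1{2\pi}\operatorname{Re}\hat G' .
\end{equation}
If $\hat G'\in C^2(D)$, then $\nabla^2a$ is bounded near the origin. But $a=\operatorname{Im}H-f\circ F$, so
\[
\nabla^2a=-(\nabla^2f)(F)\,|dF/dz|^2 .
\]
Here $\nabla^2f(0)>0$, since $dd^cf=d\lambda$ is a positive area form. By \eqref{puis}, $|dF/dz|\sim\mu|E(0)||z|^{\mu-1}$, which is unbounded for $\mu<1$. This proves the first assertion.

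On the ellipsoid $3|z_1|^2+2|z_2|^2=1$ the Reeb flow of $\lambda_0$ is the circle action $(e^{3is}z_1,e^{2is}z_2)$, so the form is of Morse--Bott type. Let $j$ be the Euclidean rotation of $\xi$ through a right angle, in the sense that is positive for $d\lambda_0$. The flow is unitary, so $\mathcal L_Xj=0$. Take $\cP=\{z_2=0\}$ and $\lambda=3\lambda_0/2\pi$. Along $\cP$ we have $\xi=\{0\}\times\C$ and $j=i$, so $\alpha=e^{4\pi i/3}=e^{-2\pi i/3}$. Since the return map has finite order, $\cP$ is locally recurrent in the sense of [8].

In the coordinates of Proposition \ref{tube}, the functions $F=e^{2\pi i\zeta/3}$ and $H=\zeta$ satisfy \eqref{mono} with $n=1$. By Lemma \ref{holo} they define a $J$--holomorphic curve on a punctured disc,
\[
w=z^{1/3},\qquad t=\frac{\arg z}{2\pi},\qquad a=-\frac{\log|z|}{2\pi}-f(z^{1/3}),
\]
which is asymptotic to $\cP$ with charge $1$. Its energy is a supremum of integrals of $d(\chi(a)\,\psi^*\lambda)$, over monotone functions $\chi$ with values in $[0,1]$. This is finite by Stokes' theorem, because $\int_{|z|=r}|\psi^*\lambda|$ stays bounded as $r\to0$.

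Invariance under a rotation of order three forces $f=c|w|^2+O(|w|^3)$, where $4c=\nabla^2f(0)>0$. Hence
\[
a+\frac{\log|z|}{2\pi}=-c|z|^{2/3}+O(|z|).
\]
If $\operatorname{Im}H'_k=-\frac1{2\pi}\log|\rho'|$ with $\operatorname{ord}_0\rho'=1$, and $|\hat G'|\le K|z|$, then by \eqref{im} the left--hand side would be a constant plus $O(|z|)$. This is a contradiction.
\end{proof}

\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[1] Baouendi, M.S., Rothschild, L.P. and Treves, F. {\em CR structures with group action and extendability of CR functions}, Invent. Math. 82 (1985) 359--396

[2] Bellini, E. {\em Classification of K--contact forms and spectral invariants of their sub--Laplacians}, arXiv:2602.12809

[3] Chern, S.--S. {\em An elementary proof of the existence of isothermal parameters on a surface}, Proc. Amer. Math. Soc. 6 (1955) 771--782

[4] Diogo, L. and Lisi, S. {\em Symplectic homology of complements of smooth divisors}, arXiv:1804.08014

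[5] Gaddam, M. and Venugopalan, S. {\em Removal of singularities in Morse--Bott symplectizations}, arXiv:2509.17772

[6] Godli\'nski, M., Kopczy\'nski, W. and Nurowski, P. {\em Locally Sasakian manifolds}, Class. Quantum Grav. 17 (2000) L105--L115; arXiv:math/0005074

[7] Harris, A. and Paternain, G.P. {\em Dynamically convex Finsler metrics and $J$--holomorphic embedding of asymptotic cylinders}, Ann. Global Anal. Geom. 34 (2008) 115--134; arXiv:math/0701616

[8] Harris, A. and Wysocki, K. {\em Branch structure of $J$--holomorphic curves near periodic orbits of a contact manifold}, Trans. Amer. Math. Soc. 360 (2008) 2131--2152. Our comments refer to the version arXiv:math/0701496

[9] Hofer, H., Wysocki, K. and Zehnder, E. {\em Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996) 337--379

[10] Micallef, M. and White, B. {\em The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann. of Math. 141 (1995) 35--85

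[11] Sa\u{g}lam, M. {\em Holomorphic curves in the symplectizations of lens spaces: an elementary approach}, arXiv:2006.08824

[12] Sikorav, J.--C. {\em Singularities of $J$--holomorphic curves}, Math. Z. 226 (1997) 359--373

\endgroup

\end{document}
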